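\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Partition congruences which are explained by modular cranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\geq5$ be a prime. The rank and the crank explain Ramanujan's congruences by dividing partitions into $\ell$ classes of equal size. Atkin, Ono and others have found many further partition congruences, and it is natural to ask which of them can be explained by a statistic with a modular generating function. We answer this question for statistics of Jacobi type and weight at most $\frac12$, a class which contains the rank and the crank. They explain the congruences which follow from Ramanujan's, and no others. In arbitrary weight and level, we prove that a modular statistic can explain Atkin's congruences only for a set of auxiliary primes of density zero. For statistics of Jacobi type the same is true of Ono's congruences.
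\end{abstract}

\maketitle

\section{Introduction}
Let $\ell\geq5$ be a prime and let $p(n)$ be the partition function. There is a large literature \cite{Atkin} \cite{Ono} \cite{AO} \cite{AB} \cite{Radu} \cite{AAT} \cite{ABR} on congruences
\begin{equation}\label{cong}
p(An+B)\equiv0\pmod\ell\qquad\text{for all }n\geq0,
\end{equation}
where $0\leq B<A$. Ramanujan found those with $A=\ell\in\{5,7,11\}$ and $24B\equiv1\pmod\ell$. We say that \eqref{cong} \emph{follows from Ramanujan's congruences} if
\[
\ell\in\{5,7,11\},\qquad \ell\mid A,\qquad 24B\equiv1\pmod\ell .
\]
Two basic restrictions on \eqref{cong} are due to Ahlgren and Boylan and to Radu.

\begin{theorem}[\cite{AB}]\label{thm:AB}
If \eqref{cong} holds with $A=\ell$, then it is one of Ramanujan's congruences.
\end{theorem}

\begin{theorem}[\cite{Radu}]\label{thm:Radu}
If \eqref{cong} holds, then $\ell\mid A$ and $\leg{1-24B}{\ell}\in\{0,-1\}$.
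\end{theorem}

Congruences with larger $A$ are plentiful. Atkin \cite{Atkin} gave examples with $A=\ell Q^3$ and $Q$ prime, such as $p(11^3\cdot13n+237)\equiv0\pmod{13}$. Ono \cite{Ono} found congruences with $A=\ell Q^4$ for every $\ell$ and a positive proportion of the primes $Q$. Ahlgren, Allen and Tang \cite{AAT} did the same for $A=\ell Q^3$.

Dyson \cite{Dyson} proposed that a congruence should be explained by a statistic which sorts the partitions of $An+B$ into $\ell$ classes of equal size. His rank does this for Ramanujan's congruences modulo $5$ and $7$ \cite{ASD}, and the crank of Andrews and Garvan \cite{AG} does it for all three. Mahlburg \cite{Mahlburg} and Bringmann and Ono \cite{BO} related the crank and the rank to congruences like Ono's in a different sense, in which each class has size divisible by $\ell$. Rolen, Tripp and Wagner \cite{RTW} used Jacobi forms to construct cranks for colored partitions. Raum \cite{Raum} took up the question of which congruences can be explained by Jacobi forms, and showed that these occur in square classes of progressions.

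We study this question for $p(n)$. By a \emph{statistic} we mean a series
\[
C(\zeta;q)=\sum_{n\geq0}\sum_{m}c(m,n)\zeta^mq^n\in\Z[\zeta,\zeta^{-1}][[q]]
\qquad\text{with}\qquad C(1;q)=\sum_{n\geq0}p(n)q^n .
\]
The $c(m,n)$ may be negative, as they are in weighted counts of vector partitions. We say that $C$ \emph{explains} \eqref{cong} if, for every $n\geq0$, the sum
\[
\sum_{m\equiv i\ (\ell)}c(m,An+B)
\]
is independent of $i$. With $q=e(z)=e^{2\pi iz}$, set
\[
g_a(z):=q^{-\frac1{24}}C\big(e(\tfrac a\ell);q\big),\qquad 1\leq a\leq\ell-1 .
\]

Let $w\in\frac12+\Z$. A \emph{completion} $\widehat g_a$ of weight $w$ is either $g_a$ itself, if this is a weakly holomorphic modular form of weight $w$, or, when $w=\frac12$, a harmonic Maass form with holomorphic part $g_a$ whose shadow is a linear combination of unary theta series. Let $\eta$ be Dedekind's function and let $\Gamma_\ell:=\Gamma_0(\ell^2)\cap\Gamma_1(\ell)$.
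\begin{itemize}
\item $C$ is \emph{modular of weight $w$} if $g_1$ has a completion such that $\eta\widehat g_1$ is invariant in weight $w+\frac12$ under $\Gamma_1(L)$ for some $L$.
\item $C$ is \emph{of Jacobi type and weight $w$} if every $g_a$ has a completion such that $\eta\widehat g_a$ is invariant in weight $w+\frac12$ under $\Gamma_\ell$, and every element of $\Gamma_0(\ell^2)$ carries $\eta\widehat g_1$ to a constant multiple of some $\eta\widehat g_a$.
\end{itemize}
The second definition records the behavior of a Jacobi form on $\SL_2(\Z)$, of any index, at the points $a/\ell$. The rank and the crank are of Jacobi type and weight $\frac12$ (see Section 2). Our first result is a classification.

\begin{theorem}\label{thm:main}
Let $\ell\geq5$ be a prime. A congruence \eqref{cong} is explained by some statistic of Jacobi type and weight at most $\frac12$ if and only if it follows from Ramanujan's congruences.
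\end{theorem}

The second result allows any weight.

\begin{theorem}\label{thm:any}
Let $\ell\geq5$ be a prime and let $C$ be a modular statistic. There is a set $\cS$ of primes, of density zero and containing $\ell$, with the following property. Let $A=\ell A'$, where $A'$ has no prime factor in $\cS$, and assume that at least one of these conditions holds.
\begin{enumerate}
\item $C$ is of Jacobi type.
\item $A'$ is not divisible by the fourth power of a prime.
\end{enumerate}
If $C$ explains \eqref{cong}, then \eqref{cong} follows from Ramanujan's congruences.
\end{theorem}

For $\ell\geq13$, it follows that a modular statistic explains a congruence with $A=\ell Q^3$ only for a set of primes $Q$ of density zero, although such congruences exist for a positive proportion of $Q$. For a statistic of Jacobi type this holds for all of the moduli $\ell Q^i$ at once.

The definitions extend to $k$-colored partitions. One replaces $\sum p(n)q^n$, $q^{-\frac1{24}}$ and $\eta$ by their $k$th powers, takes $w\in\frac k2+\Z$, and requires invariance in weight $w+\frac k2$. In this setting, too, the primes other than $\ell$ contribute essentially nothing.

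\begin{theorem}\label{thm:color}
Let $C$ be a statistic for $k$-colored partitions, of Jacobi type and weight at most $\frac12$, which explains a congruence modulo $\ell$ on the progression $An+B$. Let $\ell^j$ be the largest power of $\ell$ dividing $A$. Then $\sum_{m\equiv i\,(\ell)}c(m,n)$ is independent of $i$ for every $n\equiv B\pmod{\ell^j}$, except possibly when $24n-k$ is zero or lies in one of finitely many square classes.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} requires a restriction on the level. Given any congruence \eqref{cong}, distribute $p(n)$ evenly among $m=0,\dots,\ell-1$ when $n\equiv B\pmod A$, and place it at $m=0$ otherwise. This statistic explains \eqref{cong}, and it is modular of weight $-\frac12$ with a level which depends on $A$. The example also shows that the set $\cS$ must depend on $C$.
\end{remark}

\begin{remark}
In weights $w\geq\frac32$ we do not obtain a complete classification. Apart from finitely many primes, $\cS$ consists of primes $Q$ at which the Hecke eigenvalue of one of finitely many newforms satisfies an exact equation. The simplest such equation is $\lambda_Q=0$, so questions of Lehmer's type arise if one tries to determine $\cS$.
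\end{remark}

Section 2 collects the facts about modular forms which we use. Section 3 contains results on forms in characteristic zero whose coefficients vanish on a progression. In Section 4 we reduce Theorems~\ref{thm:main} and~\ref{thm:any} to a statement about square classes. Theorems~\ref{thm:main} and~\ref{thm:color} are proved in Section 5, and Theorem~\ref{thm:any} is proved in Section 6.

\section{Background}
For $w\in\frac12\Z$ and $\alpha=\mat abcd\in\GL_2^+(\Q)$, write
\[
(F|\alpha)(z):=\det(\alpha)^{\frac w2}(cz+d)^{-w}F(\alpha z),
\]
where $w$ is the weight of $F$. This is an action up to constants of absolute value $1$. We say that $F$ has a multiplier on $\Gamma$ if, for each $\gamma\in\Gamma$, the function $F|\gamma$ is $F$ times such a constant. On $\Gamma_0(M)$ and $\Gamma_1(M)$ with $4\mid M$, forms of half-integral weight are taken in the sense of Shimura \cite{Shimura} unless another multiplier is named. We denote the multiplier of $\eta$ by $\nu_\eta$. Recall that
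\[
\eta(24z)=\sum_{t\geq1}\leg{12}tq^{t^2}\in S_{\frac12}\big(576,\leg{12}\bullet\big),
\]
and that $\eta(\ell^{2j}z)/\eta(z)$ is a modular function on $\Gamma_0(\ell^{2j})$.

Let $\Phi(z,u)$ be a meromorphic Jacobi form on $\SL_2(\Z)$ of integral weight and integral index $m$, with no poles at $u=a/\ell$ for $\ell\nmid a$. Its two transformation laws give
\[
\Phi\big(\,\cdot\,,\tfrac a\ell\big)\big|\gamma=e\big(-\tfrac{ma^2cd}{\ell^2}\big)\Phi\big(\,\cdot\,,\tfrac{ad}\ell\big)
\qquad\text{for }\gamma=\mat **cd\in\Gamma_0(\ell).
\]
The crank has generating function
\[
C(\zeta;q)=\prod_{n\geq1}\frac{1-q^n}{(1-\zeta q^n)(1-\zeta^{-1}q^n)} .
\]
If $\vartheta$ is the odd Jacobi theta function, then $\eta(z)q^{-\frac1{24}}C(e(2u);q)$ is a constant multiple of $\sin(2\pi u)\,\eta(z)^3/\vartheta(z,2u)$. The last quotient is a Jacobi form of weight $1$ and index $-2$, so the crank is of Jacobi type and weight $\frac12$. The corresponding facts for the rank, which we do not need, are in \cite{BO} and \cite{Garvan}.

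The part of a Fourier expansion with exponents in a given residue class is a linear combination of translates. For example, if $F=\sum a(N)q^N$, then
\begin{equation}\label{sieve}
F|S_{c,D}:=\sum_{N\equiv c\ (D)}a(N)q^N=\frac1D\sum_{x=0}^{D-1}e\big(-\tfrac{cx}D\big)F\big(z+\tfrac xD\big).
\end{equation}
This operator takes forms on $\Gamma_1(M)$ to forms on $\Gamma_1(MD^2)$. On a harmonic Maass form it acts on both the holomorphic and the non-holomorphic part.

For the rest of the paper, a \emph{weak form} is a weakly holomorphic modular form, or a harmonic Maass form of weight $\frac12$ whose shadow is a cusp form. If $H$ is a weak form and $\delta\in\SL_2(\Z)$, let $s_H(\delta)$ be the least $s\geq0$ such that the holomorphic part of $H|\delta$ has no exponent smaller than $-s$. We say that $H$ \emph{has no poles} if $s_H(\delta)=0$ for all $\delta$. If $H$ has a multiplier on $\Gamma(L)$, then $s_H(\delta)$ depends only on $\delta$ modulo $L$.

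\begin{lemma}\label{lem:small}
Let $F$ be a weak form of weight $w\leq\frac12$ on $\Gamma_1(M)$ with no poles. Then $F$ is a holomorphic modular form whose nonzero exponents lie in finitely many square classes.
\end{lemma}

\begin{proof}
The Bruinier--Funke pairing \cite[\S3]{BF} expresses the square of the Petersson norm of the shadow in terms of the principal parts of $F$. The shadow therefore vanishes, and $F$ is holomorphic. If $w\leq0$, then $F$ is constant. If $w=\frac12$, then $F$ is a linear combination of unary theta series by the theorem of Serre and Stark \cite{SS}.
\end{proof}

Now let $w\geq\frac32$ lie in $\frac12+\Z$. We use the operators
\[
\Big(\sum a(N)q^N\Big)\big|U_m=\sum a(mN)q^N,\qquad \Big(\sum a(N)q^N\Big)\big|V_m=\sum a(N)q^{mN}.
\]
For a prime $Q\nmid M$, the Hecke operator $T(Q^2)$ on $S_w(M,\chi)$ replaces $a(N)$ by
\begin{equation}\label{hecke}
a(Q^2N)+\chi(Q)\leg{(-1)^{w-1/2}N}QQ^{w-\frac32}a(N)+\chi(Q)^2Q^{2w-2}a(N/Q^2).
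\end{equation}
Let $S_w'(M,\chi)$ be the orthogonal complement of the unary theta series if $w=\frac32$, and the whole space if $w>\frac32$. It has a basis of simultaneous eigenforms for these operators. By the Shimura correspondence \cite{Shimura} \cite{Niwa} \cite{Cipra}, the eigenvalues $\lambda_Q$ of such an eigenform are the coefficients of a newform of weight $2w-1$ and character $\chi^2$. Deligne's theorem allows us to write
\begin{equation}\label{angle}
\lambda_Q=2\chi(Q)Q^{w-1}\cos\theta_Q,\qquad 0\leq\theta_Q\leq\pi .
\end{equation}
The eigenvalues on the unary theta series have absolute value $Q+1$.

For $j\geq0$ and $\epsilon\in\{0,\pm1\}$, set
\[
P_{j,\epsilon}(Q):=\frac{\sin((j+1)\theta_Q)-\epsilon Q^{-\frac12}\sin(j\theta_Q)}{\sin\theta_Q},
\]
where the value at $\theta_Q\in\{0,\pi\}$ is defined by continuity and is nonzero. Induction on $j$ in \eqref{hecke} shows that the coefficients of an eigenform satisfy
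\begin{equation}\label{recursion}
a(Q^{2j}N)=\big(\chi(Q)Q^{w-1}\big)^jP_{j,\epsilon}(Q)\,a(N)
\quad\text{if }Q^2\nmid N\text{ and }\epsilon=\leg{(-1)^{w-1/2}N}Q .
\end{equation}

Petersson products are divided by the volume, so that they do not depend on the group. The slash operators are then unitary. In particular, $S_{c,D}$ is an orthogonal projection and $\|F|V_m\|=m^{-w/2}\|F\|$.

Finally, we recall two facts about forms modulo $\ell$ of integral weight on $\Gamma_1(M)$, where $\ell\nmid M$ \cite[\S4]{Gross}. The operator $\Theta=q\frac d{dq}$ takes forms of weight $\kappa$ to forms of weight $\kappa+\ell+1$. The algebra of $q$-expansions of these forms is graded by the weight modulo $\ell-1$.

\section{Preliminary Results}
We first show that poles and constant terms survive restriction to a progression. The idea of finding a cusp at which a single translate dominates was used modulo $\ell$ by Radu \cite{Radu}, and by Ahlgren and Kim \cite{AK} for mock theta functions.

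Let $\delta=\mat abcd\in\SL_2(\Z)$, and let $x/D$ be a fraction in lowest terms with $D\geq1$ and $(c,D)=1$. The integers $aD+xc$ and $cD$ are coprime, so they form the first column of some $\delta'\in\SL_2(\Z)$. Hence
\begin{equation}\label{cusp}
\mat1{x/D}01\delta=\delta'\mat{1/D}{*}0D .
\end{equation}
Thus the expansion of $H(z+\frac xD)$ at $\delta$ is $D^{-w}(H|\delta')(\frac z{D^2}+y)$ for some $y\in\Q$, up to a constant of absolute value $1$.

\begin{lemma}\label{lem:pole}
Let $H$ be a weak form with a multiplier on $\Gamma(L)$, and let $A'\geq1$. Assume that $s:=\max_\delta s_H(\delta)$ is positive and is attained at a matrix whose lower left entry is prime to $(A',L)$. Then
\[
\sum_{x=0}^{A'-1}\kappa_xH\big(z+\tfrac x{A'}\big)\neq0
\]
for all complex numbers $\kappa_x$ with $\kappa_0\neq0$.
\end{lemma}

\begin{proof}
Reduction of $\SL_2(\Z)$ modulo any integer is surjective. We may therefore change the given matrix, within its class modulo $L$, to a matrix $\delta$ whose lower left entry is prime to $A'$. If $x\neq0$, then $x/A'$ has denominator $D\geq2$. By \eqref{cusp}, the holomorphic part of the corresponding term has no exponent below $-s/4$ at $\delta$. So the term $q^{-s}$ which comes from $x=0$ is not cancelled.
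\end{proof}

\begin{lemma}\label{lem:constant}
Let $F$ be a holomorphic form of weight $w\geq\frac32$ on $\Gamma_1(M)$, and let $(A',30M)=1$. If $F|S_{c,A'}=0$ for some $c$, then $F$ is a cusp form.
\end{lemma}

\begin{proof}
The operator $S_{c,A'}$ is the composition of the operators $S_{c,Q^i}$ with $Q^i\,\|\,A'$, and each of these changes the level only at $Q$. It is therefore enough to show that $F|S_{c,Q^i}$ is not cuspidal if $F$ is not. Let $\kappa>0$ be the largest absolute value of the constant term of any $F|\delta$. Since $Q\nmid M$, it is attained at a matrix $\delta$ whose lower left entry is prime to $Q$. By \eqref{sieve} and \eqref{cusp}, the constant term of $Q^iF|S_{c,Q^i}$ at $\delta$ has absolute value at least
\[
\kappa\Big(1-\sum_{j\geq1}Q^{j}Q^{-jw}\Big)\geq\kappa\Big(1-\frac1{\sqrt Q-1}\Big)>0.\qedhere
\]
\end{proof}

The next two lemmas concern cusp forms. The use of eigenvalue bounds to find nonzero coefficients in prescribed square classes goes back to Vign\'eras \cite{Vigneras} and Bruinier \cite{Bruinier}.

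\begin{lemma}\label{lem:squares}
Let $F$ be a cusp form of weight $w\in\frac12+\Z$ on $\Gamma_1(M)$, where $576\mid M$. For each $D\geq1$ prime to $M$ there is a constant $\phi_D$ such that
\begin{equation}\label{phi}
\big\langle F(z+\tfrac xD),F\big\rangle=\leg xD\phi_D\qquad\text{whenever }(x,D)=1 .
\end{equation}
Consequently, if $(A',M)=1$ and $F|S_{c,A'}=0$, then $F|S_{u^2c,A'}=0$ for every $u$ prime to $A'$.
\end{lemma}

\begin{proof}
The matrices $\alpha_x=\mat Dx0D$ with $(x,D)=1$ have the same elementary divisors, and modulo $M$ they are upper triangular with the same diagonal. So they lie in one double coset of $\Gamma_1(M)$. Writing $\alpha_x=\gamma_1\alpha_1\gamma_2$, we obtain
\[
\langle F|\alpha_x,F\rangle=\varepsilon_x\langle F|\alpha_1,F\rangle ,
\]
where $\varepsilon_x$ depends only on these matrices and on the multiplier. On $\Gamma_1(M)$ the multiplier is the same in all half-integral weights. We may therefore compute $\varepsilon_x$ with the form $E=\eta(24z)$.

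Closed horocycles are equidistributed, so $\langle E|\alpha_x,E\rangle$ is a fixed positive multiple of
\[
\lim_{y\to0^+}y^{\frac12}\sum_{\substack{t\geq1\\(t,6)=1}}e\big(\tfrac{xt^2}D\big)e^{-4\pi t^2y}.
\]
This is a positive multiple, independent of $x$, of the Gauss sum $\sum_{t\,(D)}e(xt^2/D)$. Hence $\varepsilon_x=\leg xD$, which proves \eqref{phi}. By \eqref{sieve}, we now have
\begin{equation}\label{mass}
\|F|S_{c,A'}\|^2=\langle F|S_{c,A'},F\rangle=\frac1{A'}\sum_{D\mid A'}\phi_D\sum_{\substack{x\ (D)\\(x,D)=1}}\leg xDe\big(-\tfrac{cx}D\big).
\end{equation}
The right side does not change when $c$ is multiplied by $u^2$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $576\mid M$ and let $Q\geq7$ be a prime not dividing $M$. Let $F\in S_w(M,\chi)$ be a nonzero eigenform of $T(Q^2)$ whose eigenvalue satisfies $|\lambda_Q|\leq2Q^{w-1}$. If $Q\nmid c$, then
\[
F|S_{c,Q}\neq0\qquad\text{and}\qquad F|S_{Qc,Q^2}\neq0 .
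\]
\end{lemma}

\begin{proof}
Normalize $F$ so that $\phi_1=\|F\|^2=1$. By its definition \cite[\S1]{Shimura}, $F|T(Q^2)$ is $Q^{w-2}$ times a sum of $Q^2+Q$ terms, one for each coset in $\Gamma_0(M)\mat100{Q^2}\Gamma_0(M)$. These terms have the same inner product with $F$, and one of them is $F(z+\frac1Q)$ times a root of unity. Therefore
\[
|\phi_Q|=\frac{Q^{2-w}|\lambda_Q|}{Q^2+Q}\leq\frac2{Q+1}.
\]
From \eqref{mass} we get
\[
\|F|S_{c,Q}\|^2\geq\frac1Q\Big(1-\frac{2\sqrt Q}{Q+1}\Big)>0
\qquad\text{and}\qquad \|F|S_{0,Q}\|^2=\frac1Q .
\]

Equation \eqref{mass} also gives $\|F|S_{Qc,Q^2}\|^2=Q^{-2}(1-Q\phi_{Q^2})$, which is independent of $c$. The sum of these numbers over $c=1,\dots,Q-1$ is $\frac1Q-\|F|S_{0,Q^2}\|^2$, and it remains to show that this is positive. Since $F|S_{0,Q^2}=F|U_{Q^2}|V_{Q^2}$, formula \eqref{hecke} gives
\[
\|F|S_{0,Q^2}\|=Q^{-w}\|F|U_{Q^2}\|\leq Q^{-w}\big(2Q^{w-1}+Q^{w-\frac32}+Q^{w-2}\big)=\frac2Q+\frac1{Q^{3/2}}+\frac1{Q^2}.
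\]
This is less than $Q^{-1/2}$ for $Q\geq7$.
\end{proof}

We also need to know that the factors in \eqref{recursion} rarely vanish.

\begin{lemma}\label{lem:density}
Fix an eigenform in $S'_w(M,\chi)$, and let $f$ be the associated newform.
\begin{enumerate}
\item If $f$ does not have complex multiplication, then the primes $Q$ such that $P_{j,\epsilon}(Q)=0$ for some $j\geq0$ and $\epsilon\in\{0,\pm1\}$ have density zero.
\item For any $f$, the primes $Q$ such that $P_{j,\epsilon}(Q)=0$ for some $j\leq2$ and $\epsilon\in\{\pm1\}$ have density zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta=\chi(Q)Q^{w-1}e^{\pm i\theta_Q}$ and $\gamma=\epsilon\chi(Q)Q^{w-\frac32}$. These are algebraic integers in a field whose degree is at most some $d$ independent of $Q$. All conjugates of $\alpha$ and $\beta$ have absolute value $Q^{w-1}$. The equation $P_{j,\epsilon}(Q)=0$ implies that $j\geq1$ and
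\[
\Big(\frac\alpha\beta\Big)^j=\frac{\beta-\gamma}{\alpha-\gamma}.
\]
If $\alpha/\beta$ is a root of unity, then $\theta_Q$ lies in a finite set depending only on $d$. Otherwise Kronecker's theorem gives a prime $\mathfrak Q$ with $\ord_{\mathfrak Q}(\alpha/\beta)\neq0$. It divides $Q$, because $\alpha\beta=\chi(Q)^2Q^{2w-2}$. The nonzero algebraic integers $\alpha-\gamma$ and $\beta-\gamma$ have norms of absolute value at most $Q^{dw}$, so their orders at $\mathfrak Q$ lie between $0$ and $dw$. It follows that $j\leq dw$. Moreover $|\sin((j+1)\theta_Q)|\leq Q^{-1/2}$.

In both cases, $\cos^2\theta_Q$ lies within $O(Q^{-1/2})$ of a fixed finite set. If $f$ does not have complex multiplication, then $\cos^2\theta_Q$ has a limiting distribution without atoms, by the Sato--Tate theorem \cite[Theorem B]{BLGHT}. This proves (1).

For (2) we may assume that $f$ has complex multiplication. The equations for $j=1$ and $j=2$ are
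\[
2\cos\theta_Q=\pm Q^{-\frac12}\qquad\text{and}\qquad4\cos^2\theta_Q-1=\pm2Q^{-\frac12}\cos\theta_Q .
\]
Neither holds at an inert prime, where $\cos\theta_Q=0$. On the split primes, $\cos^2\theta_Q$ has a limiting distribution without atoms by Hecke's equidistribution theorem.
\end{proof}

\section{Preliminary Reduction}
Write
\[
\frac1{\eta(z)}=\sum_{N\equiv-1\ (24)}p\big(\tfrac{N+1}{24}\big)q^{\frac N{24}},\qquad
g_1(z)=\sum_{N\equiv-1\ (24)}b(N)q^{\frac N{24}} .
\]
The $\ell$th cyclotomic polynomial is irreducible, so $C$ explains \eqref{cong} if and only if
\begin{equation}\label{vanish}
b(N)=0\qquad\text{for all }N\equiv\beta\pmod{24A},\qquad\text{where }\beta:=24B-1 .
\end{equation}
In $\Z[e(1/\ell)]$ we also have
\begin{equation}\label{lift}
b(N)\equiv p\big(\tfrac{N+1}{24}\big)\pmod{1-e(1/\ell)} .
\end{equation}

\begin{proposition}\label{prop:reduction}
Assume that \eqref{cong} holds, and that the integers $N\equiv\beta\pmod\ell$ with $b(N)\neq0$ lie in finitely many square classes. Then \eqref{cong} follows from Ramanujan's congruences.
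\end{proposition}

The proof uses the following part of Dicks's classification of forms of level one which are supported on finitely many square classes modulo $\ell$.

\begin{theorem}[{\cite[Theorem 1.3]{Dicks}}]\label{thm:Dicks}
Let $r$ be a positive integer prime to $6$. Let $f=\sum a(N)q^{N/24}$ be a cusp form on $\SL_2(\Z)$ with integer coefficients, multiplier $\nu_\eta^r$ and weight $\lambda+\frac12<\frac{\ell^2}2$. Assume that $f$ is nonzero modulo $\ell$ and is supported modulo $\ell$ on finitely many square classes. Then $r\equiv1\pmod{24}$ or $\lambda\equiv\frac{\ell-1}2\pmod{\ell-1}$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
By Theorem~\ref{thm:Radu}, we have $\ell\mid A$ and $\sigma:=\leg{-\beta}\ell\in\{0,-1\}$. There is a cusp form $f_\sigma$ on $\SL_2(\Z)$, with integer coefficients and multiplier $\nu_\eta^{23}$, such that
\[
f_\sigma\equiv\sum_{\left(\frac{-N}\ell\right)=\sigma}p\big(\tfrac{N+1}{24}\big)q^{\frac N{24}}\pmod\ell .
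\]
Its weight is $\frac{\ell^2-2\ell}2$ if $\sigma=0$ and $\frac{\ell^2-2}2$ if $\sigma=-1$ (see \cite[\S1]{ABR}).

We claim that $f_\sigma$ is supported modulo $\ell$ on finitely many square classes. By \eqref{lift}, this is true of its part with $N\equiv\beta\pmod\ell$. Let $t_1,\dots,t_m$ be square-free representatives of those classes. If $\sigma=0$, there is nothing more to prove.

For $\sigma=-1$ we use an argument of Kiming and Olsson \cite{KO}. Let $R\nmid6\ell t_1\cdots t_m$ be a prime, let $i$ be odd, and set
\[
G:=f_{-1}(24z)\big|\big(U_{R^i}V_{R^i}-U_{R^{i+1}}V_{R^{i+1}}\big),\qquad Y:=G\cdot\Big(\sum_{t\in\Z}q^{t^2}\Big)^\ell .
\]
Thus $G$ consists of the terms with $\ord_R(N)=i$, and $Y=\sum y(N)q^N$ has integral weight and level prime to $\ell$. Modulo $\ell$, the second factor of $Y$ is an invertible power series in $q^\ell$. So $G$ and $Y$ vanish modulo $\ell$ on the same residue classes modulo $\ell$, and one of these is the class of $\beta$. This means that
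\[
\sum_{j=1}^{\ell-1}\beta^{-j}\Theta^jY\equiv0\pmod\ell .
\]
The terms $j=1$ and $j=\frac{\ell+1}2$ make up one graded component of this sum. Hence
\[
N\Big(1+\leg{\beta N}\ell\Big)y(N)\equiv0\pmod\ell\qquad\text{for all }N .
\]
It follows that $Y$, and therefore $G$, vanishes modulo $\ell$ on every class with $\leg{-N}\ell=-1$. So $G\equiv0\pmod\ell$. Since $R$ and $i$ were arbitrary, the square-free part of every $N$ in the support of $f_{-1}$ modulo $\ell$ divides $6\ell t_1\cdots t_m$. This proves the claim.

The weight $\lambda+\frac12$ of $f_\sigma$ is less than $\frac{\ell^2}2$, and in both cases
\[
\lambda\equiv-1\not\equiv\tfrac{\ell-1}2\pmod{\ell-1}.
\]
Theorem~\ref{thm:Dicks} with $r=23$ shows that $f_\sigma\equiv0\pmod\ell$. Thus $\ell\mid p(n)$ for every $n\equiv B\pmod\ell$, and Theorem~\ref{thm:AB} completes the proof.
\end{proof}

The next lemma disposes of the non-holomorphic part of $\widehat g_1$.

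\begin{lemma}\label{lem:mock}
Let $C$ be modular and assume that \eqref{vanish} holds. For every sufficiently large prime $R$ there is an integer $\beta'\equiv\beta\pmod{24A}$ such that neither part of $\widehat g_1$ has a term with $N\equiv\beta'\pmod{24AR^2}$.
\end{lemma}

\begin{proof}
The shadow is a linear combination of unary theta series, so the non-holomorphic part is supported on finitely many square classes. If $R$ is large, then $\ord_R(N)$ is even on all of these. Choose $\beta'\equiv R\pmod{R^2}$.
\end{proof}

This passage to a subprogression does not change $\beta$ modulo $\ell$. In the proofs which follow we therefore assume that both parts of $\widehat g_1$ vanish on the progression \eqref{vanish}. We write $A=\ell A'$, and we let $h$ be the part of $\widehat g_1$ with $N\equiv\beta\pmod\ell$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:color}}
The integer $A'$ may be divisible by $\ell$, so we must locate the poles of $h$ before applying Lemma~\ref{lem:pole}.

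\begin{proposition}\label{prop:jacobi}
Let $C$ be of Jacobi type, assume that $\leg{-\beta}\ell\neq1$, and set $H(z):=h(z/\ell)$.
\begin{enumerate}
\item The form $h$ has multiplier $\nu_\eta^{-1}$ on $\Gamma_\ell$, and $H$ has a multiplier on $\Gamma(\ell)$.
\item We have $s_H(\delta)=0$ for every $\delta\in\Gamma_0(\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G_r:=\eta(\ell^2z)\widehat g_r$ for $1\leq r\leq\ell-1$. Since $\eta(\ell^2z)/\eta(z)$ is invariant under $\Gamma_0(\ell^2)$, each $G_r$ is invariant under $\Gamma_\ell$ in weight $w+\frac12$. For the same reason, each element of $\Gamma_0(\ell^2)$ carries $G_1$ to a multiple of some $G_r$. Multiplication by $\eta(\ell^2z)$ preserves the class of $N$ modulo $\ell$. So if $24\beta_0\equiv\beta\pmod\ell$, then
\[
\eta(\ell^2z)h=G_1|S_{\beta_0,\ell}.
\]
Let $\gamma=\mat abcd\in\Gamma_0(\ell^2)$. If $x'\equiv d^2x\pmod\ell$, then $\mat1{x/\ell}01\gamma\mat1{-x'/\ell}01$ is an integral matrix in $\Gamma_\ell\gamma$. By \eqref{sieve},
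\begin{equation}\label{commute}
G_1|S_{\beta_0,\ell}|\gamma=G_1|\gamma|S_{a^2\beta_0,\ell}.
\end{equation}
For $\gamma\in\Gamma_\ell$ this gives the first assertion of (1). The substitution $z\mapsto z/\ell$ conjugates $\Gamma_\ell$ to $\Gamma(\ell)$, which gives the second.

For general $\gamma\in\Gamma_0(\ell^2)$, equation \eqref{commute} shows that $h|\gamma$ is a multiple of the part of some $\widehat g_r$ with $N\equiv a^2\beta\pmod\ell$. The only negative index in $g_r$ is $N=-1$, and $a^2\beta\not\equiv-1\pmod\ell$. Hence $s_h(\gamma)=0$. After conjugation, this says that $s_H(\delta)=0$ whenever both off-diagonal entries of $\delta$ are divisible by $\ell$. Every element of $\Gamma_0(\ell)$ is the product of such a matrix and an integral translation, so (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The crank explains every congruence which follows from Ramanujan's \cite{AG}.

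Conversely, let $C$ be of Jacobi type and weight $w\leq\frac12$, and assume that it explains \eqref{cong}. By Theorem~\ref{thm:Radu}, Proposition~\ref{prop:jacobi} applies. The exponents of $H$ are of the form $\frac N{24\ell}$ with $N\equiv\beta\pmod{24\ell}$, and none has $N\equiv\beta\pmod{24\ell A'}$. Therefore
\[
\sum_{x=0}^{A'-1}e\big(-\tfrac{\beta x}{24\ell A'}\big)H\big(z+\tfrac x{A'}\big)=0 .
\]
If $H$ had a pole, then by Proposition~\ref{prop:jacobi} the maximum of $s_H$ would be attained at a matrix whose lower left entry is prime to $\ell$. This contradicts Lemma~\ref{lem:pole} with $L=\ell$.

So $H$ has no poles, and the same is true of $h(24z)$. By Lemma~\ref{lem:small}, the form $h(24z)$ is supported on finitely many square classes. The theorem now follows from Proposition~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Here the exponents of $\widehat g_1$ are $N/24$ with $N=24n-k$. As in Lemma~\ref{lem:mock}, we may assume that both parts of $\widehat g_1$ vanish for $n\equiv B\pmod A$; this does not change $j$. Let $h'$ be the part of $\widehat g_1$ with $n\equiv B\pmod{\ell^j}$.

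The function $\eta(\ell^{2j+2}z)^k\widehat g_1$ is invariant under $\Gamma_1(\ell^{2j+2})$, and $\eta(\ell^{2j+2}z)^kh'$ is its image under an operator $S_{c,\ell^j}$. Hence $h'$ has a multiplier on $\Gamma(L)$, where $L$ is a power of $\ell$. The part of $h'$ with $n\equiv B\pmod{A/\ell^j}$ is zero, and $(A/\ell^j,L)=1$. By Lemma~\ref{lem:pole}, $h'$ has no poles. We conclude by applying Lemma~\ref{lem:small} to $h'(24z)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:any}}
Let $C$ be modular of weight $w$. There is an integer $M$, divisible by $576\ell$ and depending only on $C$ and $\ell$, such that $F:=h(24z)$ is a weak form on $\Gamma_1(M)$ for every choice of $\beta$.

We define $\cS$ as follows. It contains the primes dividing $5M$. If $w\geq\frac32$, then for each of the finitely many systems of eigenvalues in the spaces $S'_w(M,\chi)$ it also contains the primes in part (2) of Lemma~\ref{lem:density}. When the associated newform does not have complex multiplication, it contains the primes in part (1) as well. This set has density zero.

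For an odd prime $Q$, an integer $v\geq0$ and a sign $\varepsilon$, let
\[
\mathcal E(Q,v,\varepsilon):=\Big\{Q^vN_0:\ N_0\geq1,\ \leg{N_0}Q=\varepsilon\Big\}.
\]
Restriction of a Fourier expansion to this set is obtained by applying $U_{Q^v}$, then a linear combination of the twists by $\leg\bullet Q$ and $\leg\bullet Q^2$, and then $V_{Q^v}$. It therefore preserves the character and changes the level only at $Q$ \cite{Shimura}. By \eqref{hecke}, it commutes with $T(R^2)$ for each prime $R\neq Q$ not dividing the level.

\begin{proposition}\label{prop:eigen}
Let $F_0\in S'_w(M,\chi)$ be a nonzero eigenform, and let $Q_1,\dots,Q_m$ be distinct primes outside $\cS$. Choose integers $v_i\geq0$ and signs $\varepsilon_i$. Assume either that the associated newform does not have complex multiplication, or that every $v_i$ lies in $\{0,1,2,4\}$. Then $F_0$ has a nonzero coefficient with index in $\bigcap_i\mathcal E(Q_i,v_i,\varepsilon_i)$.
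\end{proposition}

\begin{proof}
Let $F_i$ be the restriction of $F_{i-1}$ to $\mathcal E(Q_i,v_i,\varepsilon_i)$. We show by induction that $F_i\neq0$. Write $Q=Q_i$ and $v_i=2j+r$ with $r\in\{0,1\}$. The nonzero form $F_{i-1}$ has character $\chi$ and level prime to $Q$. It is an eigenform of $T(Q^2)$ with the same eigenvalue as $F_0$. By \eqref{angle} and Lemma~\ref{lem:base}, it has a nonzero coefficient at some $N\in\mathcal E(Q,r,\varepsilon_i)$.

By \eqref{recursion}, its coefficient at $Q^{2j}N$ is nonzero provided that $P_{j,\epsilon}(Q)\neq0$. If $j=0$, then $P_{j,\epsilon}(Q)=1$. If $v_i\in\{2,4\}$, then $j\leq2$ and $\epsilon=\pm1$, so $P_{j,\epsilon}(Q)\neq0$ because $Q\notin\cS$. In the remaining cases the newform does not have complex multiplication, and the definition of $\cS$ again gives $P_{j,\epsilon}(Q)\neq0$.
\end{proof}

To exclude complex multiplication for statistics of Jacobi type, we use the following consequence of the main theorem of Ahlgren, Andersen and Dicks.

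\begin{theorem}[\cite{AAD}]\label{thm:AAD}
Let $L$ and $r$ be prime to $6$ and let $\psi$ be a character modulo $L$. Let $h_0$ be a nonzero cuspidal Hecke eigenform of weight $w\geq\frac32$ on $\Gamma_0(L)$ with multiplier $\psi\nu_\eta^r$, orthogonal to the unary theta series if $w=\frac32$. Then the newform associated to $h_0(24z)$ is the twist by $\leg{12}\bullet$ of a newform with character $\psi^2$ and level $6L'$, where $L'\mid L$.
\end{theorem}

A newform whose level is exactly divisible by $2$ and whose character has odd conductor is special at $2$. So neither it nor any of its twists has complex multiplication.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Assume that $C$ explains \eqref{cong}. In Lemma~\ref{lem:mock} we choose $R\notin\cS$ with $R\nmid A$, so that the hypotheses on $A'$ are preserved. Since $(A',M)=1$, equation \eqref{vanish} becomes
\begin{equation}\label{zero}
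F|S_{\beta,A'}=0 .
\end{equation}
By Lemma~\ref{lem:pole}, $F$ has no poles. In view of Proposition~\ref{prop:reduction}, it is enough to show that $F$ is supported on finitely many square classes. For $w\leq\frac12$ this is Lemma~\ref{lem:small}.

Now let $w\geq\frac32$. By Lemma~\ref{lem:constant}, $F$ is a cusp form. Let $Q^i\,\|\,A'$. If $Q^i\mid\beta$, we pass to a subprogression, increasing only the power of $Q$ in the modulus, on which $\ord_Q(N)=\max(i,4)$. After doing this for each such $Q$, we may assume that
\[
v_Q:=\ord_Q(\beta)<\ord_Q(A')\qquad\text{for every }Q\mid A' .
\]
If the original modulus satisfied condition (2), then every $v_Q$ lies in $\{0,1,2,4\}$. Let $\varepsilon_Q=\leg{\beta/Q^{v_Q}}Q$. By \eqref{zero} and Lemma~\ref{lem:squares}, the coefficients of $F$ vanish on
\[
\mathcal E:=\bigcap_{Q\mid A'}\mathcal E(Q,v_Q,\varepsilon_Q).
\]

Restriction to $\mathcal E$ preserves characters, so each component $F_\chi\in S_w(M,\chi)$ of $F$ also vanishes on $\mathcal E$. Write $F_\chi$ as a linear combination of unary theta series plus a sum of eigenforms in $S'_w(M,\chi)$ with distinct systems of eigenvalues. Assume that one of these eigenforms, $F_0$, is nonzero. By strong multiplicity one and \eqref{angle}, its system of eigenvalues is distinguished from the others, and from those of the theta series, by primes $R\nmid MA'$. So $F_0$ is the image of $F_\chi$ under a polynomial in the operators $T(R^2)$ with $R\nmid MA'$. These commute with restriction to $\mathcal E$, and hence $F_0$ vanishes on $\mathcal E$.

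Under condition (2) this contradicts Proposition~\ref{prop:eigen}. Under condition (1), Proposition~\ref{prop:jacobi} shows that $h$ is a sum of cusp forms on $\Gamma_0(\ell^2)$ with multipliers $\psi\nu_\eta^{-1}$, where $\psi$ runs over the characters modulo $\ell$. The Hecke operators preserve these spaces, so $F_0(z/24)$ lies in one of them. By Theorem~\ref{thm:AAD}, the associated newform does not have complex multiplication, and Proposition~\ref{prop:eigen} gives a contradiction in this case too.

Therefore $F$ is a linear combination of unary theta series, possibly zero. It is supported on finitely many square classes, and the theorem is proved.
\end{proof}

\end{document}
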